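\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\sn}[1]{\Vert#1\Vert_\infty}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bfU}{\bm{U}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfZ}{\bm{Z}}
\newcommand{\bfzeta}{\bm{\zeta}}
\newcommand{\bfeta}{\bm{\eta}}
\newcommand{\bfxi}{\bm{\xi}}
\newcommand{\Cp}{\bar C^+[0,1]}
\newcommand{\Cm}{\bar C^-[0,1]}

\begin{document}

\title[On the Generator of a Max-Stable Process]{On the Generator of a Max-Stable Process: A Short Proof of the $D$-Norm Representation}
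\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof that the distribution function of a continuous max-stable process on $[0,1]$ is represented by a functional $D$-norm, whose generator is continuous and has a constant supremum.

The generator is obtained from the process itself, by normalizing its paths and weighting them with a power of their sup-norm. Tightness of the weighted distributions follows from one identity for two independent copies of the process. Neither an exponent measure nor multivariate extreme value theory is needed. The identity also yields an explicit formula for the distribution of the generator.
\end{abstract}

\maketitle

\section{Introduction}

The structure theory of max-stable processes goes back to de Haan \cite{dehaan84}, who wrote them as pointwise maxima over a Poisson process, and to Gin\'e et al.\ \cite{ginhv90}, who characterized those with continuous paths by a finite measure on the unit sphere of $C[0,1]$. Aulbach et al.\ \cite{aulfh13} turned this characterization into a formula for the functional distribution function. A continuous max-stable process $\bfeta$ with standard negative exponential margins satisfies
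\[
P(\bfeta\le f)=\exp\left(-\norm f_D\right),\qquad
\norm f_D=E\Big(\sup_{t\in[0,1]}\abs{f(t)}Z_t\Big),
\]
for nonpositive bounded $f$ with finitely many discontinuities, where the \emph{generator} $\bfZ$ is a nonnegative continuous process with unit means and constant supremum. Conversely, each such $\bfZ$ belongs to some $\bfeta$. This representation (\cite[Proposition 2.3 and Lemma 2.5]{aulfh13}, in the numbering of the preprint) is the basis of their theory of domains of attraction and generalized Pareto processes.

The difficult part is the existence of $\bfZ$, which \cite{aulfh13} takes from \cite[Proposition 3.2]{ginhv90}. The proofs known to us first construct an infinite measure and then extract $\bfZ$ from it. Gin\'e et al.\ obtain this exponent measure from their theory of max-infinitely divisible processes. De Haan and Ferreira \cite[Sections 9.3 and 9.4]{dehaf06}, following de Haan and Lin \cite{dehal01}, obtain it as the limit of the measures $nP(\bfxi/n\in\cdot)$, where $\bfxi=-1/\bfeta$. In both cases its homogeneity and a polar decomposition then lead to $\bfZ$. One can also start from the representation in \cite{dehaan84} and study the regularity of the spectral functions, as in Resnick and Roy \cite{resroy91}. For stable laws on general cones we refer to Davydov et al.\ \cite{damz08} and Evans and Molchanov \cite{evmol18}.

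The proof given here uses probability measures only. We weight the distribution of $\bfxi/\sn\bfxi$ with $\sn\bfxi^\alpha$ and let $\alpha\uparrow1$. A scaling argument shows that every limit point, multiplied by a constant, is a generator. That a limit point exists is due to a cancellation: if $H$ is homogeneous and Lipschitz continuous and $\bfxi'$ is an independent copy of $\bfxi$, then
\[
H(\bfxi)+H(\bfxi')-H\big(\max(\bfxi,\bfxi')\big)
\]
is integrable, although its three terms in general are not. Applied to the modulus of continuity, this reduces tightness to dominated convergence.

Several ingredients are borrowed. The zero-one law in Lemma \ref{lem:no_zero} is a shortened form of the one in the proof of \cite[Lemma 2.1]{aulfh13}. Lemma \ref{lem:frechet} and the Poisson construction in Subsection \ref{sec:converse} are classical, cf.\ \cite{dehaan84,dehaf06}, and compactness via the modulus of continuity is also used in \cite{dehal01,dehaf06}. Powers of Fr\'echet variables are familiar as generators of the logistic norms, see Falk \cite{falk19}. Closest to our construction is the work of Oesting et al.\ \cite[Section 2]{oesz13}. Assuming that a spectral representation is given, they normalize it by weighting with the supremum, and they identify the result as the limit of $\bfxi/\sn\bfxi$ given $\sn\bfxi>x$. The theorem itself is not new. Our contribution is Lemma \ref{lem:two_copies} and the existence proof built on it, for which we know no earlier source.

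The theorem is stated in Subsection \ref{sec:statement}. Subsection \ref{sec:existence} contains the construction of the generator and Subsection \ref{sec:converse} the converse. Arbitrary margins are treated in Subsection \ref{sec:margins}.

Processes are printed in bold face, and inequalities, products and maxima $\vee$ of functions are taken pointwise. We write \textit{df} for distribution function and \textit{fidis} for finite dimensional distributions. Independent copies of $\bfzeta$ are denoted by $\bfzeta'$ or $\bfzeta^{(1)},\bfzeta^{(2)},\dots$

\section{Continuous Max-Stable Processes and Their Generators}

Let $B[0,1]$ be the space of all bounded real functions on $[0,1]$, with the sup-norm $\sn\cdot$, and let $\Cp$ and $\Cm$ consist of the nonnegative and the nonpositive continuous ones. A process $\bfzeta$ in $C[0,1]$ with nondegenerate margins is a \emph{max-stable process} (MSP) if for each $n\in\N$ there are $a_n,b_n\in C[0,1]$, $a_n>0$, with $\bfzeta=_D(\max_{i\le n}\bfzeta^{(i)}-b_n)/a_n$.

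An MSP $\bfxi$ is \emph{simple} if $P(\xi_t\le x)=\exp(-1/x)$, $x>0$, and an MSP $\bfeta$ is \emph{standard} if $P(\eta_t\le x)=\exp(x)$, $x\le0$, in both cases for all $t$. These margins determine the norming functions, so that max-stability reads
\begin{equation}\label{eq:stability}
\max_{i\le n}\bfxi^{(i)}=_D n\bfxi,\qquad
\max_{i\le n}\bfeta^{(i)}=_D \bfeta/n,\qquad n\in\N.
\end{equation}

\subsection{The $D$-Norm Representation}\label{sec:statement}

The first lemma allows us to pass from one standardization to the other.

\begin{lemma}\label{lem:no_zero}
With probability one, a simple or standard MSP $\bfzeta$ has no zero in $[0,1]$.
\end{lemma}

\begin{proof}
For a compact interval $I\subset[0,1]$ let $p=p(I)$ be the probability that $\bfzeta$ has no zero in $I$. By \eqref{eq:stability} this probability is the same for $\bfzeta\vee\bfzeta'$. If $\bfzeta\le0$, the zeros of $\bfzeta\vee\bfzeta'$ are those of $\bfzeta$ together with those of $\bfzeta'$, so $p=p^2$. If $\bfzeta\ge0$, they are the common zeros, so $1-p\le(1-p)^2$. In either case $p\in\set{0,1}$.

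Fix $t$. As $\zeta_t\ne0$ a.s.\ and the paths are continuous, $p([t-1/k,t+1/k]\cap[0,1])$ tends to $1$ as $k\to\infty$, and hence equals $1$ for some $k$. Finitely many of these neighborhoods cover $[0,1]$.
\end{proof}

By this lemma and \eqref{eq:stability}, the relation $\bfeta=-1/\bfxi$ is a one-to-one correspondence between simple and standard MSP. Under this correspondence
\begin{equation}\label{eq:duality}
\set{\bfeta\le f}=\set{\sn{f\bfxi}\le1},\qquad f\in B[0,1],\ f\le0.
\end{equation}
No measurability of $f$ is required, since $g\mapsto\sn{fg}$ is Lipschitz continuous on $C[0,1]$.

\begin{definition}
A \emph{generator} is a process $\bfZ$ in $\Cp$ such that $\sn\bfZ=m$ a.s.\ for a constant $m\in[1,\infty)$ and $E(Z_t)=1$, $t\in[0,1]$. Its \emph{$D$-norm} is
\[
\norm f_D:=E\left(\sn{f\bfZ}\right),\qquad f\in B[0,1].
\]
\end{definition}

This is a seminorm with $\sn f\le\norm f_D\le m\sn f$, and therefore a norm. The representation concerns the two formulas
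\begin{align}
P\left(\sn{f\bfxi}\le1\right)&=\exp\left(-\norm f_D\right),\qquad f\in B[0,1],\label{eq:simple}\\
P(\bfeta\le f)&=\exp\left(-\norm f_D\right),\qquad f\in B[0,1],\ f\le0.\label{eq:standard}
\end{align}

\begin{theorem}\label{thm:main}
\mbox{}
\begin{itemize}
\item[(i)] Every simple MSP satisfies \eqref{eq:simple}, and every standard MSP satisfies \eqref{eq:standard}, for some generator.
\item[(ii)] For every generator there are a simple MSP satisfying \eqref{eq:simple} and a standard MSP satisfying \eqref{eq:standard}.
\item[(iii)] Fix a generator. If a process in $\Cp$ satisfies \eqref{eq:simple} for all $f$ with finite support, then it is a simple MSP and \eqref{eq:simple} holds in full. The same is true with $\Cm$, \eqref{eq:standard} and standard MSP.
\end{itemize}
\end{theorem}

Let $K_1,\dots,K_d\subset[0,1]$ be nonempty and compact. The choices $f=\max_j x_j^{-1}1_{K_j}$ with $x_j>0$ and $f=\min_j x_j1_{K_j}$ with $x_j\le0$ give, respectively,
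\begin{align*}
P\Big(\max_{t\in K_j}\xi_t\le x_j,\ j\le d\Big)&=\exp\Big(-E\Big(\max_{j\le d}\ x_j^{-1}\max_{t\in K_j}Z_t\Big)\Big),\\
P\Big(\max_{t\in K_j}\eta_t\le x_j,\ j\le d\Big)&=\exp\Big(-E\Big(\max_{j\le d}\ \abs{x_j}\max_{t\in K_j}Z_t\Big)\Big).
\end{align*}
Thus the theorem contains both \cite[Proposition 2.3]{aulfh13} and \cite[Lemma 2.5]{aulfh13}. In view of \eqref{eq:duality} it suffices to prove (i) and (ii) for simple MSP.

\subsection{Construction of a Generator}\label{sec:existence}

Throughout this subsection $\bfxi$ is a simple MSP.

\begin{lemma}\label{lem:frechet}
For each $f\in B[0,1]$ there is a number $\ell(f)\in[0,\infty)$ with
\[
P\left(\sn{f\bfxi}\le x\right)=\exp(-\ell(f)/x),\qquad x>0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:stability} the df $F$ of $\sn{f\bfxi}$ satisfies $F(nx)^n=F(x)$. Hence $F(k/n)^k=F(1/n)=F(1)^n$ for $k,n\in\N$. So $F(x)=F(1)^{1/x}$ for rational $x>0$ and, by right continuity, for all $x>0$. Finally $F(1)>0$, because $F(x)\to1$ as $x\to\infty$.
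\end{proof}

Put $m:=\ell(1)\ge\ell(1_{\set0})=1$ and $M:=\min(\sn\bfxi,\sn{\bfxi'})$. The lemma gives
\begin{equation}\label{eq:scaling}
\sn{f\bfxi}=_D\frac{\ell(f)}m\,\sn\bfxi,
\end{equation}
as well as $P(\sn\bfxi>x)\le m/x$ and $P(M>x)\le(m/x)^2$. Consequently
\[
0<E\left(\sn\bfxi^\alpha\right)<\infty\quad\text{for }0<\alpha<1,\qquad 0<E(M)<\infty.
\]

Call $H:\Cp\to[0,\infty)$ \emph{admissible} with constant $c$ if $H(\lambda g)=\lambda H(g)$ and $\abs{H(g)-H(h)}\le c\sn{g-h}$ for all $\lambda\ge0$ and $g,h\in\Cp$. For any real function $H$ on $\Cp$ write
\[
\Delta(H):=H(\bfxi)+H(\bfxi')-H(\bfxi\vee\bfxi').
\]
For example, $\Delta(\sn\cdot)=M$. The next lemma is the key step.

\begin{lemma}\label{lem:two_copies}
If $H$ is admissible with constant $c$, then $\abs{\Delta(H)}\le2cM$ and
\[
\lim_{\alpha\uparrow1}\,(2-2^\alpha)\,E\left(H(\bfxi)^\alpha\right)=E(\Delta(H)).
\]
\end{lemma}

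\begin{proof}
On the event $\set{\sn{\bfxi'}=M}$ we have $H(\bfxi')\le cM$ and, since $0\le(\bfxi\vee\bfxi')-\bfxi\le\bfxi'$, also $\abs{H(\bfxi\vee\bfxi')-H(\bfxi)}\le cM$. On its complement the roles of $\bfxi$ and $\bfxi'$ are exchanged. The inequality $\abs{x^\alpha-y^\alpha}\le\abs{x-y}^\alpha$ for $x,y\ge0$ therefore yields
\[
\abs{\Delta(H^\alpha)}\le2(cM)^\alpha\le2(1+cM),\qquad 0<\alpha\le1.
\]
For $\alpha<1$ the variable $H(\bfxi)^\alpha\le c^\alpha\sn\bfxi^\alpha$ is integrable, and $\bfxi\vee\bfxi'=_D2\bfxi$ implies
\[
E\left(\Delta(H^\alpha)\right)=(2-2^\alpha)\,E\left(H(\bfxi)^\alpha\right).
\]
Let $\alpha\uparrow1$ and apply dominated convergence on the left.
\end{proof}

We use the standard compactness criterion in $C[0,1]$, see Billingsley \cite[Theorems 5.1 and 7.3]{billi99}. Let $w_\delta(g):=\sup_{\abs{s-t}\le\delta}\abs{g(s)-g(t)}$. A uniformly bounded sequence of processes $\bfX_k$ in $C[0,1]$ has a subsequence that converges in distribution if
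\[
\lim_{\delta\downarrow0}\limsup_{k\to\infty}P(w_\delta(\bfX_k)\ge\varepsilon)=0\qquad\text{for every }\varepsilon>0.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
For $0<\alpha<1$ let $\bfZ_\alpha$ be a process in the closed set $S:=\{g\in\Cp:\sn g=m\}$ with distribution
\[
P(\bfZ_\alpha\in A)=\frac{E\big(\sn\bfxi^\alpha\,1_A(m\bfxi/\sn\bfxi)\big)}{E\left(\sn\bfxi^\alpha\right)}.
\]
If $H$ is admissible with constant $c$, homogeneity gives
\[
E\left(H(\bfZ_\alpha)^\alpha\right)=m^\alpha\,\frac{E\left(H(\bfxi)^\alpha\right)}{E\left(\sn\bfxi^\alpha\right)}.
\]
Now $0\le H\le cm$ on $S$, and $x^\alpha\to x$ uniformly on $[0,cm]$ as $\alpha\uparrow1$. Applying Lemma \ref{lem:two_copies} to numerator and denominator we obtain
\begin{equation}\label{eq:limit}
\lim_{\alpha\uparrow1}E(H(\bfZ_\alpha))
=m\lim_{\alpha\uparrow1}\frac{E\left(H(\bfxi)^\alpha\right)}{E\left(\sn\bfxi^\alpha\right)}
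=m\,\frac{E(\Delta(H))}{E(M)}.
\end{equation}

First take $H=w_\delta$, which is admissible with constant $2$. We have $\abs{\Delta(w_\delta)}\le4M$, and $\Delta(w_\delta)\to0$ as $\delta\downarrow0$ because $\bfxi$, $\bfxi'$ and $\bfxi\vee\bfxi'$ are uniformly continuous. By \eqref{eq:limit} and dominated convergence,
\[
\lim_{\delta\downarrow0}\,\lim_{\alpha\uparrow1}E(w_\delta(\bfZ_\alpha))=0.
\]
By Markov's inequality the compactness criterion applies. Along some sequence $\alpha_k\uparrow1$, the processes $\bfZ_{\alpha_k}$ therefore converge in distribution to a process $\bfZ$ in $S$.

Next take $H(g)=\sn{fg}$ with $f\in B[0,1]$, which is admissible as well. It is bounded and continuous on $S$, so \eqref{eq:limit} and \eqref{eq:scaling} give
\[
E\left(\sn{f\bfZ}\right)=m\lim_{\alpha\uparrow1}\left(\frac{\ell(f)}m\right)^\alpha=\ell(f).
\]
In particular $E(Z_t)=\ell(1_{\set t})=1$. Hence $\bfZ$ is a generator with $\norm\cdot_D=\ell$, and Lemma \ref{lem:frechet} with $x=1$ is \eqref{eq:simple}.
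\end{proof}

\begin{remark}
Since $E(M)=\int_0^\infty(1-e^{-m/x})^2\,dx=2m\log2$, equation \eqref{eq:limit} shows that the generator just constructed satisfies
\[
E(H(\bfZ))=\frac1{2\log2}\,E\big(H(\bfxi)+H(\bfxi')-H(\bfxi\vee\bfxi')\big)
\]
for every admissible $H$. Each bounded Lipschitz function $\varphi\ge0$ on $S$ has the admissible extension $H(g)=m^{-1}\sn g\,\varphi(mg/\sn g)$, $H(0)=0$. The formula thus determines the distribution of $\bfZ$ in terms of two copies of $\bfxi$.
\end{remark}

\subsection{The Process Belonging to a Generator}\label{sec:converse}

The remaining parts follow from the usual Poisson construction.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii) and (iii)]
Let $\bfZ$ be a generator, let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit rate Poisson process on $(0,\infty)$, independent of the copies $\bfZ^{(i)}$, and put
\[
\bfxi:=\sup_{i\in\N}\,\bfZ^{(i)}/\Gamma_i.
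\]
The $i$-th term has sup-norm $m/\Gamma_i\to0$. The partial maxima therefore converge uniformly, and $\bfxi$ is continuous.

For $f\in B[0,1]$ we have $\sn{f\bfxi}\le1$ if, and only if, no index $i$ satisfies $\Gamma_i<\sn{f\bfZ^{(i)}}$. Independent marking of a Poisson process yields a Poisson process with the product intensity (Kingman \cite[Section 5.2]{king93}). So the number of such indices is Poisson distributed with mean
\[
\int_0^\infty P\left(\sn{f\bfZ}>u\right)du=\norm f_D,
\]
which proves \eqref{eq:simple}. The choice $f=x^{-1}1_{\set t}$ shows that the margins are standard Fr\'echet. Moreover,
\[
P\Big(\big\Vert f\max_{i\le n}\bfxi^{(i)}/n\big\Vert_\infty\le1\Big)=\exp\left(-n\norm{f/n}_D\right)=P\left(\sn{f\bfxi}\le1\right).
\]
Taking $f$ with finite support, we see that $\max_{i\le n}\bfxi^{(i)}/n$ and $\bfxi$ have the same fidis and, thus, the same distribution on $C[0,1]$. This proves (ii).

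A process as in (iii) has the same fidis as the corresponding MSP in (ii). It therefore has the same distribution on $C[0,1]$, which proves (iii).
\end{proof}

\begin{remark}
The last proof remains valid if the condition $\sn\bfZ=m$ is relaxed to $E(\sn\bfZ)<\infty$, as in \cite[Corollary 9.4.5]{dehaf06}. In that case $\sn{\bfZ^{(i)}}/\Gamma_i\to0$ a.s.\ by the strong law of large numbers.
\end{remark}

\subsection{Arbitrary Margins}\label{sec:margins}

The reduction of a general MSP $\bfzeta$ to a standard one, for which \cite{aulfh13} also refers to \cite{ginhv90}, needs no further tools. The df $G_t$ of $\zeta_t$ is a univariate extreme value df, so it is continuous, and strictly increasing on the open interval $\set{0<G_t<1}$. If $(t_k,x_k)\to(t,x)$, then $\zeta_{t_k}-x_k\to\zeta_t-x$, and the limit has no atom at $0$. Hence $G_t(x)$ is jointly continuous, and $U_t:=G_t(\zeta_t)$ defines a continuous process with uniform margins.

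From $G_t(a_n(t)x+b_n(t))^n=G_t(x)$ we obtain $\bfU=_D(\max_{i\le n}\bfU^{(i)})^n$. The proof of Lemma \ref{lem:no_zero} therefore applies to $\bfU$ and gives $\bfU>0$ a.s. Thus $\bfeta:=\log\bfU$ is a standard MSP, and Lemma \ref{lem:no_zero} gives $\bfU<1$ a.s. Outside a single null set, $\zeta_t\le f(t)$ is then equivalent to $U_t\le G_t(f(t))$, for all $t$ and all $f:[0,1]\to\R$. With the $D$-norm of $\bfeta$, Theorem \ref{thm:main} yields
\[
P(\bfzeta\le f)=\exp\left(-\big\Vert\big(\log G_t(f(t))\big)_{t\in[0,1]}\big\Vert_D\right)
\]
whenever $\inf_tG_t(f(t))>0$. Otherwise $P(\bfzeta\le f)\le\inf_tG_t(f(t))=0$.

\begin{thebibliography}{99}

\bibitem{aulfh13}
S.~Aulbach, M.~Falk and M.~Hofmann.
On max-stable processes and the functional $D$-norm.
\emph{Extremes} 16 (2013), 255--283. Preprint arXiv:1107.5136.

\bibitem{billi99}
P.~Billingsley.
\emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York, 1999.

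\bibitem{damz08}
Yu.~Davydov, I.~Molchanov and S.~Zuyev.
Strictly stable distributions on convex cones.
\emph{Electron. J. Probab.} 13 (2008), 259--321.

\bibitem{evmol18}
S.~N. Evans and I.~Molchanov.
Polar decomposition of scale-homogeneous measures with application to L\'evy measures of strictly stable laws.
\emph{J. Theoret. Probab.} 31 (2018), 1303--1321.

\bibitem{falk19}
M.~Falk.
\emph{Multivariate Extreme Value Theory and D-Norms}. Springer, Cham, 2019.

\bibitem{ginhv90}
E.~Gin\'e, M.~G. Hahn and P.~Vatan.
Max-infinitely divisible and max-stable sample continuous processes.
\emph{Probab. Theory Related Fields} 87 (1990), 139--165.

\bibitem{dehaan84}
L.~de Haan.
A spectral representation for max-stable processes.
\emph{Ann. Probab.} 12 (1984), 1194--1204.

\bibitem{dehaf06}
L.~de Haan and A.~Ferreira.
\emph{Extreme Value Theory: An Introduction}. Springer, New York, 2006.

\bibitem{dehal01}
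L.~de Haan and T.~Lin.
On convergence toward an extreme value distribution in $C[0,1]$.
\emph{Ann. Probab.} 29 (2001), 467--483.

\bibitem{king93}
J.~F.~C. Kingman.
\emph{Poisson Processes}. Oxford University Press, Oxford, 1993.

\bibitem{oesz13}
M.~Oesting, M.~Schlather and C.~Zhou.
On the normalized spectral representation of max-stable processes on a compact set.
Preprint arXiv:1310.1813, 2013.

\bibitem{resroy91}
S.~I. Resnick and R.~Roy.
Random usc functions, max-stable processes and continuous choice.
\emph{Ann. Appl. Probab.} 1 (1991), 267--292.

\end{thebibliography}

\end{document}
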